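\documentclass[11pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}

\renewcommand\vec{\mathbf}
\newcommand{\OR}{\mathsf{OR}}
\newcommand{\MON}{\mathsf{MON}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\bx}{\mathrm{box}}
\newcommand{\lev}{\mathrm{lev}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\twist}{\mathsf{twist}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\inbox}[1]{\par\medskip\noindent\fbox{\begin{minipage}{0.96\columnwidth}#1\end{minipage}}\par\medskip}

\title{Conjunctions Speed Up Boolean Sums by Almost a $\sqrt n$ Factor\\ via Dynamic Representative Sets}
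\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Boolean $n\times n$ matrix specifies $n$ \emph{Boolean sums}, that is, $n$ disjunctions of subsets of $n$ variables. Tarjan observed in 1978 that the smallest monotone circuit for such a system may have to use AND gates, although no conjunction occurs in the functions it computes. This left open whether AND gates can ever save much. We show that they can save a polynomial factor: there are matrices that have monotone circuits of size $n^{1+o(1)}$, while every circuit of OR gates for them has size at least $n^{3/2-o(1)}$.

The same matrices show that Mehlhorn's $O(k)$ bound on the saving, for matrices without a $(k+1)\times(k+1)$ all-ones submatrix, is optimal up to a factor $k^{o(1)}$. We also give explicit matrices with a smaller polynomial saving. Our circuits are obtained from the inversion step of the dynamic representative sets that Nederlof introduced for the $k$-\textsc{Path} problem.
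\end{abstract}

\section{Introduction}\label{sec:intro}

Boolean sums are among the oldest sources of superlinear lower bounds in circuit complexity, and they have been studied in two models side by side. An \emph{OR circuit}, also known as a rectifier network, may only form disjunctions. A \emph{monotone circuit} may form conjunctions as well. See~\cite[Chapter 6]{Weg87} and~\cite{JS13} for surveys.

The second model looks hardly stronger than the first. A conjunction of two sums creates products of variables, and each of these has to be absorbed again before it reaches an output. Lower bounds have supported this impression. The classical ones of Nechiporuk~\cite{Nec69}, Mehlhorn~\cite{Meh79} and Pippenger~\cite{Pip80} hold in both models, as do the bounds for circulant matrices in~\cite{GS11} and a recent size--depth trade-off~\cite{BFHHS26}. Yet Tarjan~\cite{Tar78} found a small example on which the two models differ. Is this an accident of small cases, or are conjunctions really useful for computing disjunctions?

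We show that they are really useful. The mechanism comes from parameterized algorithms. Nederlof~\cite{Ned25} recently found a way to update a dynamic programming table that is only stored in compressed form. Read as a circuit, his update uses conjunctions in the middle of a computation whose end result is linear. We design Boolean sums that can be computed quickly with such updates, and we prove that no OR circuit comes close.

\subsection{The \textsc{Boolean Sums} problem.}

\inbox{\textsc{Boolean Sums} for a fixed matrix $\vec A\in\{0,1\}^{U\times V}$\\
\textbf{Input:} A vector $\vec x\in\{0,1\}^U$.\\
\textbf{Output:} For every $v\in V$, the value $\bigvee_{u:\,\vec A[u,v]=1}\vec x[u]$.}

All gates have fan-in two, the constant $0$ is free, and the size of a circuit is its number of gates. Let $\OR(\vec A)$ and $\MON(\vec A)$ be the minimum sizes of circuits for this problem over $\{\vee\}$ and over $\{\vee,\wedge\}$, respectively. Tarjan's example raises the following question, which to our knowledge has remained open.

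\inbox{\textbf{Question 1:} Are OR circuits always nearly optimal among monotone circuits? That is, does $\OR(\vec A)\le n^{o(1)}\cdot\MON(\vec A)$ hold for all $n\times n$ matrices $\vec A$?}

A matrix is \emph{$k$-free} if it has no $(k+1)\times(k+1)$ all-ones submatrix. Our main result answers Question~1 in the negative.

\begin{theorem}\label{thm:main}
For every sufficiently large $n$ there is an $O(\sqrt n\log n)$-free $n\times n$ matrix $\vec A$ with
\[
\MON(\vec A)\le n\cdot 2^{O(\sqrt{\log n\log\log n})}
\qquad\text{and}\qquad
\OR(\vec A)\ge n^{3/2}\cdot 2^{-O(\sqrt{\log n\log\log n})}.
\]
\end{theorem}

Mehlhorn's argument~\cite{Meh79} gives $\OR(\vec A)\le 2k\cdot\MON(\vec A)$ for every $k$-free matrix (see Lemma~\ref{lem:mehlhorn}). Hence Theorem~\ref{thm:main} determines the largest ratio between the two measures on $k$-free matrices: it is $k^{1-o(1)}$. We do not determine the largest ratio as a function of $n$, which now lies between $n^{1/2-o(1)}$ and $O(n)$. Table~\ref{tab} gives a summary.

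\begin{table}[ht]
\centering
\begin{tabular}{|l|l|l|}
\hline
Matrices & $\OR(\vec A)/\MON(\vec A)$ & Reference\\
\hline\hline
all $1$-free matrices & $1$ & \cite{Nec69}\\
all $k$-free matrices & $O(k)$ & \cite{Meh79}\\
a fixed small matrix & a constant above $1$ & \cite{Tar78}\\
\hline\hline
some $k$-free matrices & $k^{1-o(1)}$ & \textbf{this work}\\
some $n\times n$ matrices & $n^{1/2-o(1)}$ & \textbf{this work}\\
explicit $n\times n$ matrices & $n^{\Omega(1)}$ & \textbf{this work}\\
\hline
\end{tabular}
\caption{The factor that AND gates save in circuits for Boolean sums.}
\label{tab}
\end{table}

Replacing $\vee,\wedge,0$ by $\min,\max,\infty$ gives an equivalent statement about numbers. There are $n$ subsets of $n$ real inputs whose minima can be computed with $n^{1+o(1)}$ operations $\min$ and $\max$, but require $n^{3/2-o(1)}$ operations if only $\min$ is allowed.

\subsection{Intuition behind the proof of Theorem~\ref{thm:main}.}

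Let $n=N^2$, and split both the inputs and the outputs into $N$ blocks of size $N$. The members of each block are labeled with the words of a code in $[m]^t$. An input in block $i$ occurs in an output in block $j$ if their labels differ in \emph{every} coordinate, after the input's label has been modified by a \emph{twist} $\pi_{ij}$. A twist permutes the alphabet in each coordinate separately.

Without twists the problem is easy for OR circuits. The relation ``differ in every coordinate'' is a Kronecker power of the inequality matrix, so its ones can be covered by $r=O(\log m)^t$ rectangles. Our parameters satisfy $r=N^{o(1)}$. Thus every block can be compressed to a table of $r$ bits, one for each rectangle, and this table can be sent to all $N$ output blocks.

A twist maps the chosen rectangles to rectangles outside the cover, and the table holds no bits for those. An OR circuit can go back to the $N$ inputs of block $i$ for each $j$, but this costs about $N^3$ gates in total. A monotone circuit can instead follow~\cite{Ned25} and repair the table one coordinate at a time. With AND gates it finds all symbols that the table does not rule out in the current coordinate. It then permutes these symbols and compresses them again with OR gates. The result is in general not the true table of the twisted block. However, it contains all ones of the true table, and its additional ones never cause a wrong output. These two properties survive all later steps, and a twist costs only $O(tmr)=N^{o(1)}$ gates.

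The main work is to show that OR circuits have no substitute for this repair. Forbidding large all-ones submatrices cannot suffice, as such arguments also apply to monotone circuits. We use instead that in an OR circuit the inputs of an \emph{early} node of a path and the outputs of a \emph{late} node always form an all-ones submatrix. Fix one input and one output in every block. If the circuit has much fewer than $N^3$ gates, the paths between these inputs and outputs use much fewer than $N^2$ suitably chosen early and late nodes. These few nodes would certify an unlikely property for a constant fraction of the $N^2$ twists, which is impossible if the twists are random.

\subsection{Twisted networks and further applications.}

The upper bound applies to every acyclic graph whose arcs carry twists. We call such a graph a \emph{twisted network} (Definition~\ref{def:network}). With a network built from Cayley graphs of $\SL_2$ we can avoid randomness, at the price of a smaller exponent.

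\begin{theorem}\label{thm:explicit}
There are a constant $\delta>0$ and an infinite family of $n\times n$ matrices $\vec A$, constructible deterministically in time polynomial in $n$, with $\MON(\vec A)\le n^{1+o(1)}$ and $\OR(\vec A)\ge n^{1+\delta}$.
\end{theorem}

A monotone circuit is \emph{single level} if each of its paths has at most one AND gate. The single level conjecture asserted that such circuits are nearly optimal for the quadratic function $\bigvee_{uv\in E}x_u\wedge x_v$ of any graph. Jukna~\cite{Juk06} refuted it, using graphs that arise from bipartite graphs by turning both sides into cliques. Theorem~\ref{thm:main} shows that it fails for bipartite graphs too.

\begin{corollary}\label{cor:single}
There are bipartite graphs with $n$ vertices on each side whose quadratic functions have monotone circuits of size $n^{1+o(1)}$, but need single level circuits of size $n^{3/2-o(1)}$.
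\end{corollary}

\subsection{Related work and origin of our techniques.}

The coordinate-wise inversion and the two-sided invariant are due to Nederlof~\cite{Ned25}, who uses them to solve \textsc{Weighted Directed $k$-Path} deterministically in $2^{k+o(k)}n^{O(1)}$ time. Our Theorem~\ref{thm:tool} adapts his argument, with inequality in place of disjointness and permutations in place of element insertion. His paper does not consider circuit complexity. The matrices and the two lower bounds are the contribution of the present paper.

The closest earlier construction is that of Find, G\"o\"os, J\"arvisalo, Kaski, Koivisto and Korhonen~\cite{FGJKKK16}. They use the Kronecker product of an inequality matrix with a random matrix, which is \emph{easy} for OR circuits, to separate OR circuits from circuits of integer additions. The matrix of Theorem~\ref{thm:main} is a twisted relative of theirs, and we use the random factor for the same purpose as they do. Charging entries to wires goes back to~\cite{Nec69,Meh79,Pip80}. Restricting to one input and one output per block is in the spirit of cell sampling for data structures~\cite{PTW10,Lar12}. Theorem~\ref{thm:explicit} relies on the expansion theorem of Bourgain, Gamburd and Sarnak~\cite{BGS10}, and on the girth argument of Margulis~\cite{Mar82}. The proof of Theorem~\ref{thm:main} uses no external results.

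\subsection*{Organization.}
Section~\ref{sec:prel} fixes notation. Section~\ref{sec:app} states the circuit version of dynamic representative sets and derives all results announced above. Section~\ref{sec:imp} constructs the circuits.

\section{Preliminaries and notation}\label{sec:prel}

We write $[n]=\{1,\ldots,n\}$, and logarithms have base $2$. The bracket $\llbracket\cdot\rrbracket$ is $1$ if the enclosed statement holds and $0$ otherwise.

\paragraph{Boolean linear algebra.}
Boldface letters denote Boolean matrices and row vectors. Their products are taken over $(\{0,1\},\vee,\wedge)$, and $\le$ is the entrywise order with $0<1$. Multiplication preserves this order. The number of ones of $\vec A$ is $|\vec A|$. A \emph{rectangle of $\vec A$} is a set $S\times T$ of positions on which $\vec A$ is identically $1$.

\paragraph{Wiring diagrams.}
Take an OR circuit for $\vec A\in\{0,1\}^{U\times V}$ of minimum size. Attach a new sink to each output, and delete the constant. The result is an acyclic graph with at most $2\,\OR(\vec A)+|V|$ arcs, which we call \emph{wires}. The elements of $U$ are sources, the elements of $V$ are sinks, and $u$ reaches $v$ if and only if $\vec A[u,v]=1$. We call any graph with these last three properties a \emph{diagram} for $\vec A$. Conversely, a diagram with $s$ wires gives an OR circuit with at most $s$ gates.

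For a node $x$ of a diagram, let $S_x\subseteq U$ be the set of inputs that reach $x$, and let $T_x\subseteq V$ be the set of outputs that $x$ reaches. Thus $S_u=\{u\}$ and $T_v=\{v\}$.

\begin{observation}\label{obs:nested}
If $x$ reaches $y$ (possibly $x=y$), then $S_x\subseteq S_y$, $T_y\subseteq T_x$, and $S_x\times T_y$ is a rectangle of $\vec A$.
\end{observation}

\paragraph{Points, boxes and twists.}
Let $\Omega=\Omega_1\times\cdots\times\Omega_t$ be a product of finite sets, whose elements we call \emph{points}. A point $\alpha$ \emph{avoids} a point $\beta$ if $\alpha_c\ne\beta_c$ for all $c\in[t]$. A \emph{box} is a set $P_1\times\cdots\times P_t$ with $P_c\subseteq\Omega_c$. A \emph{twist} is a tuple $\pi=(\pi_1,\ldots,\pi_t)$, where $\pi_c$ is a permutation of $\Omega_c$. It acts on points coordinate-wise. Define
\[
\vec M[\alpha,\beta]:=\llbracket\alpha\text{ avoids }\beta\rrbracket
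\qquad\text{and}\qquad
\vec P_\pi[\alpha,\beta]:=\llbracket\pi(\alpha)=\beta\rrbracket .
\]
Since $\pi(\alpha)$ avoids $\beta$ exactly when $\alpha$ avoids $\pi^{-1}(\beta)$, we have
\begin{equation}\label{eq:comm}
\vec P_\pi\cdot\vec M=\vec M\cdot\vec P_\pi .
\end{equation}

\paragraph{Expansion in $\SL_2$.}
This paragraph is only needed for Theorem~\ref{thm:explicit}. The matrices
$X=\left(\begin{smallmatrix}1&2\\0&1\end{smallmatrix}\right)$ and
$Y=\left(\begin{smallmatrix}1&0\\2&1\end{smallmatrix}\right)$
freely generate a free group~\cite{San47}. The elements $X^2,Y,XYX^{-1}$ are a free basis of a subgroup of index two, and hence so are
\[
g_1:=XYX^{-1},\qquad g_2:=g_1X^2,\qquad g_3:=g_1Y .
\]
Let $W_i$ be the set of products of $i$ factors from $\{g_1,g_2,g_3\}$, without inverses. By freeness $|W_i|=3^i$, and we identify these products with words.

\begin{theorem}[\cite{BGS10}]\label{thm:bgs}
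Let $\Lambda$ be a Zariski dense subgroup of $\SL_2(\mathbb Z)$ with a finite symmetric generating set. Then the Cayley graphs of the reductions of $\Lambda$ modulo $q$ with respect to this set, for square-free $q$, form an expander family.
\end{theorem}

We use it in the following standard form.

\begin{lemma}\label{lem:mix}
There is a constant $\lambda<1$ with the following property. Let $q$ be odd and square-free, let $\rho$ be a finite-dimensional real orthogonal representation of $\SL_2(\mathbb Z/q)$, and let $\Pi$ be the orthogonal projection onto its invariant vectors. Then for all vectors $\xi,\eta$ and all $i\ge0$,
\[
\mathbb E_{w\in W_i}\langle\rho(w)\xi,\eta\rangle\le\langle\Pi\xi,\Pi\eta\rangle+\lambda^i\|\xi\|\|\eta\| .
\]
\end{lemma}
\begin{proof}
Let $\Lambda=\langle X^2,Y\rangle$. Its Zariski closure contains all upper and all lower unitriangular matrices, so $\Lambda$ is Zariski dense. For odd $q$ its reduction contains all unitriangular matrices modulo $q$, so the reduction is all of $\SL_2(\mathbb Z/q)$. Every irreducible representation occurs in the regular one. Thus Theorem~\ref{thm:bgs} gives a constant $\varepsilon\in(0,1)$ such that every unit vector $\zeta\in\ker\Pi$ has $\langle\rho(g)\zeta,\zeta\rangle\le1-\varepsilon$ for some $g\in\{X^2,Y\}$. The operator $\Theta:=\frac13(\rho(g_1)+\rho(g_2)+\rho(g_3))$ therefore satisfies
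\[
\|\Theta\zeta\|=\tfrac13\|\zeta+\rho(X^2)\zeta+\rho(Y)\zeta\|\le\tfrac13\big(1+\sqrt{4-2\varepsilon}\big)=:\lambda .
\]
It fixes the invariant vectors and preserves $\ker\Pi$. The lemma follows from $\mathbb E_{w\in W_i}\rho(w)=\Theta^i$.
\end{proof}

\section{Representative Sets as Circuits: Statement and Applications}\label{sec:app}

We first state the tool behind both upper bounds. It is proved in Section~\ref{sec:imp}.

\begin{theorem}\label{thm:tool}
Suppose that $2\le|\Omega_c|\le m$ for all $c\in[t]$, and let $r=(2\lceil\log m\rceil)^t$. There is a factorization $\vec M=\vec L\cdot\vec R$ with inner dimension $r$ such that the following holds. For every twist $\pi$ there is a monotone circuit $\twist_\pi\colon\{0,1\}^r\to\{0,1\}^r$ with at most $2tmr$ gates such that, for every $\vec b\in\{0,1\}^r$ and $\vec b'=\twist_\pi(\vec b)$:
\begin{itemize}
\item[\textnormal{\textbf{(P1)}}] $\vec b'\cdot\vec R\le\vec b\cdot\vec R\cdot\vec P_\pi$, and
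\item[\textnormal{\textbf{(P2)}}] every $\vec a\in\{0,1\}^\Omega$ with $\vec a\cdot\vec L\le\vec b$ satisfies $\vec a\cdot\vec P_\pi\cdot\vec L\le\vec b'$.
\end{itemize}
\end{theorem}

The next definition is the invariant of~\cite{Ned25}, specialized to the Boolean semiring. (The order used there is the reverse of ours.)

\begin{definition}
We say that $\vec b\in\{0,1\}^r$ \emph{represents} $\vec a\in\{0,1\}^\Omega$ if $\vec a\cdot\vec L\le\vec b$ and $\vec b\cdot\vec R\le\vec a\cdot\vec M$.
\end{definition}

\begin{lemma}\label{lem:rep}
The vector $\vec a\cdot\vec L$ represents $\vec a$. If $\vec b$ represents $\vec a$ and $\vec b'$ represents $\vec a'$, then $\vec b\vee\vec b'$ represents $\vec a\vee\vec a'$, the vector $\twist_\pi(\vec b)$ represents $\vec a\cdot\vec P_\pi$, and $\vec b\cdot\vec R=\vec a\cdot\vec M$.
\end{lemma}
\begin{proof}
The first two statements follow from $\vec M=\vec L\cdot\vec R$ and distributivity. For the third, one inequality is \textbf{(P2)}. The other follows from \textbf{(P1)} and~\eqref{eq:comm}:
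\[
\twist_\pi(\vec b)\cdot\vec R\le\vec b\cdot\vec R\cdot\vec P_\pi\le\vec a\cdot\vec M\cdot\vec P_\pi=\vec a\cdot\vec P_\pi\cdot\vec M .
\]
Finally, $\vec a\cdot\vec M=\vec a\cdot\vec L\cdot\vec R\le\vec b\cdot\vec R\le\vec a\cdot\vec M$.
\end{proof}

\begin{definition}\label{def:network}
A \emph{twisted network} is a directed acyclic graph with a twist on each arc, in which every $u\in U$ and every $v\in V$ is attached to a vertex and labeled with a point, denoted $\alpha_u$ and $\beta_v$ respectively. Its \emph{matrix} has $\vec A[u,v]=1$ if and only if there is a path from the vertex of $u$ to the vertex of $v$ whose twists, applied in order, map $\alpha_u$ to a point that avoids $\beta_v$.
\end{definition}

\begin{lemma}\label{lem:upper}
With $m$ and $r$ as in Theorem~\ref{thm:tool}, the matrix $\vec A$ of a twisted network with $e$ arcs satisfies $\MON(\vec A)\le3tmr\,(e+|U|+|V|)$.
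\end{lemma}
\begin{proof}
Let $\vec 1_\alpha$ be the unit vector of the point $\alpha$, and let $\pi_{z'z}$ be the twist on the arc $(z',z)$. Given the input $\vec x$, define for the vertices $z$ in topological order
\begin{align*}
\vec a_z&:=\bigvee_{u\text{ attached to }z}\vec x[u]\cdot\vec 1_{\alpha_u}\ \vee\bigvee_{\text{arcs }(z',z)}\vec a_{z'}\cdot\vec P_{\pi_{z'z}},\\
\vec b_z&:=\bigvee_{u\text{ attached to }z}\vec x[u]\cdot\vec 1_{\alpha_u}\cdot\vec L\ \vee\bigvee_{\text{arcs }(z',z)}\twist_{\pi_{z'z}}(\vec b_{z'}).
\end{align*}
Then $\vec a_z[\alpha]=1$ exactly if some path carries the label of an input $u$ with $\vec x[u]=1$ to the point $\alpha$ at $z$. So the correct value of an output $v$ attached to $z$ is $(\vec a_z\cdot\vec M)[\beta_v]$. By induction and Lemma~\ref{lem:rep}, $\vec b_z$ represents $\vec a_z$, and this value equals $(\vec b_z\cdot\vec R)[\beta_v]$. The circuit computes only the vectors $\vec b_z$ and these values. It spends at most $r$ gates per input, $2tmr+r$ gates per arc, and $r$ gates per output.
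\end{proof}

\subsection{Application to \textsc{Boolean Sums}: a gap of almost $\sqrt n$.}

Here we prove Theorem~\ref{thm:main}. Adding zero rows and columns changes neither measure, so we may assume that $n=N^2$ with $N$ sufficiently large. Put
\[
m:=2^{\lceil\sqrt{\log N\log\log N}\rceil},\qquad
t:=\left\lceil\frac{9\log N}{\log m}\right\rceil,\qquad
h:=\lceil2\log N\rceil,\qquad
K:=\left\lfloor\frac{N^2}{mt}\right\rfloor,
\]
and let $\Omega=[m]^t$. Each of $m$, $t$, $h$ and $r=(2\log m)^t$ is at most $2^{O(\sqrt{\log N\log\log N})}$.

\medskip\noindent\textbf{The matrix.}
Call a box $P$ \emph{wide} if $|P_c|\ge m^{2/3}$ for more than $t/2$ coordinates $c$.

\begin{claim}\label{clm:code}
There are points $\gamma_1,\ldots,\gamma_N\in\Omega$ such that, for every $Z\subseteq[N]$ with $|Z|\ge m$, the smallest box $\bx(Z)$ that contains $\{\gamma_a:a\in Z\}$ is wide.
\end{claim}
\begin{proof}
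Choose the points independently and uniformly. It suffices to consider sets with $|Z|=m$. The probability that their points use fewer than $m^{2/3}$ symbols in a given coordinate is at most $2^m m^{-m/3}\le m^{-m/4}$, as $m\ge2^{12}$. The coordinates are independent, and $N\le m^{t/9}$. So the probability that this happens in at least $t/2$ coordinates for some $Z$ is at most
\[
N^m\cdot2^t\cdot m^{-mt/8}\le\big(2m^{-m/72}\big)^t<1.\qedhere
\]
\end{proof}

Fix such points. Also fix an $h$-free matrix $\vec B\in\{0,1\}^{N\times N}$ with $|\vec B|\ge N^2/3$. A uniformly random matrix has both properties with high probability, since its expected number of $(h+1)\times(h+1)$ rectangles is at most $N^{2(h+1)}2^{-(h+1)^2}\le2^{-(h+1)}$. Given twists $\pi_{ij}$ for $i,j\in[N]$, let $U$ and $V$ be copies of $[N]\times[N]$, and define
\[
\vec A[(i,a),(j,b)]:=\big\llbracket\,\vec B[i,j]=1\text{ and }\pi_{ij}(\gamma_a)\text{ avoids }\gamma_b\,\big\rrbracket .
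\]
We refer to $i,j$ as \emph{blocks} and to $a,b$ as \emph{positions}. The blocks met by a non-empty rectangle of $\vec A$ form a rectangle of $\vec B$, so $\vec A$ is $hN$-free. Moreover, $\vec A$ is the matrix of a twisted network with one vertex for each input block, one vertex for each output block, and one arc for each $1$-entry of $\vec B$. Lemma~\ref{lem:upper} gives $\MON(\vec A)\le9tmrN^2$, which is the upper bound of Theorem~\ref{thm:main}.

\medskip\noindent\textbf{Choosing the twists.}
A twist $\pi$ \emph{separates} the boxes $P$ and $P'$ if $\pi_c(P_c)\cap P'_c=\emptyset$ for all $c$. A \emph{list} is a set of pairs $(i,P)$, where $i\in[N]$ and $P$ is a wide box. Two lists $\cL,\cL'$ \emph{serve} the pair $(i,j)$ if there are $(i,P)\in\cL$ and $(j,P')\in\cL'$ such that $\pi_{ij}$ separates $P$ and $P'$.

\begin{claim}\label{clm:twists}
The twists can be chosen such that $|\vec A|\ge N^4/4$, and such that any two lists of size at most $K$ serve fewer than $N^2/16$ pairs.
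\end{claim}
\begin{proof}
Choose all permutations independently and uniformly. Each of the $|\vec B|N^2$ entries of $\vec A$ with $\vec B[i,j]=1$ is zero with probability at most $t/m\le1/8$. By Markov's inequality, with probability at least $1/2$ at most a quarter of them are zero, and then $|\vec A|\ge N^4/4$.

Two wide boxes have a common coordinate in which both have at least $m^{2/3}$ symbols. Hence a random twist separates them with probability at most $(1-m^{-1/3})^{m^{2/3}}\le\exp(-m^{1/3})$. Now fix two lists of size at most $K$. They serve a given pair $(i,j)$ with probability at most $K^2\exp(-m^{1/3})\le2^{-96}$, because $m^{1/3}$ grows faster than $\log N$. This event depends only on $\pi_{ij}$, so the events for distinct pairs are independent. The probability that at least $N^2/16$ of them occur is therefore at most
\[
2^{N^2}\cdot2^{-96N^2/16}=2^{-5N^2}.
\]
There are at most $(N2^{mt}+1)^K\le2^{2mtK}\le2^{2N^2}$ lists of size at most $K$. By a union bound over the pairs of lists, the second property fails with probability at most $2^{-N^2}<1/2$.
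\end{proof}

\medskip\noindent\textbf{The lower bound.}
Fix twists as in Claim~\ref{clm:twists}. Since $\vec A$ has a diagram with at most $2\,\OR(\vec A)+N^2$ wires, the following lemma completes the proof of Theorem~\ref{thm:main}.

\begin{lemma}
Every diagram for $\vec A$ has at least $N^3/(40h^2m^2t)$ wires.
\end{lemma}
\begin{proof}
Consider a diagram with $s$ wires. For a node $x$ let
\[
S_{x,i}:=\{a:(i,a)\in S_x\}\qquad\text{and}\qquad I_x:=\{i:S_{x,i}\ne\emptyset\},
\]
and define $T_{x,j}$ and $J_x$ from $T_x$ in the same way. By Observation~\ref{obs:nested}, $I_x\times J_x$ is a rectangle of $\vec B$. Thus
\begin{equation}\label{eq:oneside}
|I_x|\le h\quad\text{or}\quad|J_x|\le h .
\end{equation}
Define the \emph{thin parts} of $S_x$ and $T_x$ by
\begin{align*}
\tilde S_x&:=\{(i,a)\in S_x:\ |I_x|\le h\text{ and }|S_{x,i}|<m\},\\
\tilde T_x&:=\{(j,b)\in T_x:\ |J_x|\le h\text{ and }|T_{x,j}|<m\}.
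\end{align*}
Each has at most $hm$ elements.

For every $1$-entry $(u,v)$ of $\vec A$, fix a path $u=x_0,x_1,\ldots,x_d=v$ in the diagram. We have $u\in\tilde S_u$, and the sets $S_x$ grow along the path. So the nodes $x$ of the path with $u\in\tilde S_x$ form a prefix $x_0,\ldots,x_p$. Likewise, those with $v\in\tilde T_x$ form a suffix $x_q,\ldots,x_d$. We distinguish three types of entries.

\smallskip\noindent\emph{Type 1: $q\le p+1$.}
Some wire $(x,y)$ of the path has $(u,v)\in\tilde S_x\times\tilde T_y$. Hence there are at most $s(hm)^2$ entries of this type.

\smallskip\noindent\emph{Type 2: $q\ge p+2$, and $|I_{x_{p+1}}|>h$ or $|J_{x_{q-1}}|>h$.}
In the first case let $(x,y)=(x_p,x_{p+1})$. By~\eqref{eq:oneside} we have $|T_y|\le hN$, and $(u,v)\in\tilde S_x\times T_y$. So a wire plays this role for at most $hm\cdot hN$ entries. The second case is symmetric. Hence there are at most $2sh^2mN$ entries of this type.

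\smallskip\noindent\emph{Type 3: all other entries.}
For positions $a,b\in[N]$ define
\begin{align*}
\cL_a&:=\{(i,\bx(S_{y,i})):\ (x,y)\text{ is a wire},\ (i,a)\in\tilde S_x,\ |S_{y,i}|\ge m\},\\
\cL'_b&:=\{(j,\bx(T_{x,j})):\ (x,y)\text{ is a wire},\ (j,b)\in\tilde T_y,\ |T_{x,j}|\ge m\}.
\end{align*}
These are lists by Claim~\ref{clm:code}. Every wire contributes at most $hm$ pairs to all lists $\cL_a$ together, so $\sum_a|\cL_a|\le shm$. Similarly $\sum_b|\cL'_b|\le shm$.

Let $(u,v)=((i,a),(j,b))$ be of Type~3, and write $x=x_{p+1}$ and $y=x_{q-1}$. Since $u\in S_x\setminus\tilde S_x$ and $|I_x|\le h$, we have $|S_{x,i}|\ge m$. The wire $(x_p,x)$ thus shows that $(i,\bx(S_{x,i}))\in\cL_a$. In the same way, the wire $(y,x_q)$ shows that $(j,\bx(T_{y,j}))\in\cL'_b$. As $p+1\le q-1$, the node $x$ reaches $y$, and so $S_x\times T_y$ is a rectangle of $\vec A$. Therefore $\pi_{ij}(\gamma_{a'})$ avoids $\gamma_{b'}$ for all $a'\in S_{x,i}$ and $b'\in T_{y,j}$. This says that $\pi_{ij}$ separates the two boxes, so $\cL_a$ and $\cL'_b$ serve $(i,j)$.

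By Claim~\ref{clm:twists}, each pair of positions $(a,b)$ with $|\cL_a|,|\cL'_b|\le K$ thus belongs to fewer than $N^2/16$ entries of Type~3. At most $shm/K\le2shm^2t/N^2$ positions $a$ have $|\cL_a|>K$, and each of them belongs to $N^3$ entries of $\vec A$. The same holds for the positions $b$. Hence there are at most $N^4/16+4shm^2tN$ entries of Type~3.

\smallskip
Adding up the three types gives
\[
\frac{N^4}{4}\le|\vec A|\le sh^2m^2+2sh^2mN+\frac{N^4}{16}+4shm^2tN\le\frac{N^4}{16}+7sh^2m^2tN,
\]
and so $s\ge3N^3/(112h^2m^2t)$.
\end{proof}

\subsection{Application to explicit matrices.}

Here we prove Theorem~\ref{thm:explicit}. Let $t$ be sufficiently large. For $c\in[t]$, let $q_c$ be the smallest prime above $2^{t+c-1}$, so $q_c<2^{t+c}$. Let $Q=q_1\cdots q_t$, and let $\Omega_c$ be the projective line over $\mathbb F_{q_c}$. Then $|\Omega_c|=q_c+1\le m:=2^{2t}$, and
\[
2^{t^2}\le Q\le|\Omega|\le2^{2t^2}.
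\]
Every element of $\SL_2(\mathbb Z)$ acts on $\Omega$ as a twist. Let $\omega\in\Omega$ be the point all of whose coordinates are $[1:0]$.

Fix a positive integer $C$ with $\lambda^C\le1/4$, where $\lambda$ is from Lemma~\ref{lem:mix}. Put $d:=Ct^2$ and $D:=3^{5d}$, so that $\lambda^d\le1/|\Omega|$. Let $\Gamma\ge2$ be an integer that bounds the absolute row sums of $g_1^{\pm1},g_2^{\pm1},g_3^{\pm1}$, and let $p$ be the smallest prime above $2\Gamma^{15d}$. A product of at most $15d$ of these six matrices has entries of absolute value at most $\Gamma^{15d}$. Hence
\begin{equation}\label{eq:girth}
\text{two such products that agree modulo $p$ are equal.}
\end{equation}
Let $H=\SL_2(\mathbb F_p)$ and $n=|H|=2^{\Theta(t^2)}$.

\medskip\noindent\textbf{The matrix.}
The twisted network has the vertices $(z,i)$ with $z\in H$ and $0\le i\le5d$. For $i<5d$ and $g\in\{g_1,g_2,g_3\}$, it has an arc from $(z,i)$ to $(gz,i+1)$ with twist $g$. The sets $U$ and $V$ are copies of $H$. The input $u$ is attached to $(u,0)$, the output $v$ is attached to $(v,5d)$, and all labels are $\omega$.

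By~\eqref{eq:girth} there is at most one word $w_{uv}\in W_{5d}$ with $v=w_{uv}u$. If it exists, we call the corresponding path of the network the \emph{route} of $(u,v)$. The matrix of the network has $\vec A[u,v]=1$ if and only if $w_{uv}$ exists and $w_{uv}\omega$ avoids $\omega$. The second condition says that the lower left entry of $w_{uv}$ is coprime to $Q$. Since $|W_{5d}|=D\le n$, we can write down $\vec A$ in time polynomial in $n$. Lemma~\ref{lem:upper}, with $r=(4t)^t$, gives
\[
\MON(\vec A)\le3tmr(15d+2)n=n\cdot2^{O(t\log t)}=n^{1+o(1)}.
\]

The group $\SL_2(\mathbb Z/Q)=\prod_c\SL_2(\mathbb F_{q_c})$ is transitive on $\Omega$. Applying Lemma~\ref{lem:mix} to this permutation representation gives
\begin{equation}\label{eq:equi}
\Pr_{w\in W_i}[w\alpha=\beta]\le\frac1{|\Omega|}+\lambda^i\le\frac2{|\Omega|}\qquad\text{for all $\alpha,\beta\in\Omega$ and $i\ge d$.}
\end{equation}
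At most a fraction $t2^{-t}\le1/4$ of the points fail to avoid $\omega$. Hence~\eqref{eq:equi} implies $|\vec A|\ge nD/2$.

\medskip\noindent\textbf{The rectangles of $\vec A$.}
The routes of the entries of a rectangle have a common vertex:

\begin{claim}\label{clm:anchor}
For every non-empty rectangle $S\times T$ of $\vec A$ there is a vertex $(z,i)$ with $S\subseteq W_i^{-1}z$ and $T\subseteq W_{5d-i}\,z$.
\end{claim}
\begin{proof}
Fix $u_0\in S$ and $v_0\in T$. Let $w''$ be the longest common prefix (left factor) of the words $w_{uv_0}$ with $u\in S$, and write $w_{uv_0}=w''w'_u$. Let $i$ be the length of the words $w'_u$, and let $z=(w'')^{-1}v_0$. Then $w'_uu=z$ for all $u\in S$, which is the first inclusion.

For the second inclusion it suffices to show that $w_{u_0v}$ has the suffix $w'_{u_0}$ for every $v\in T$. This is trivial if $i=0$. Otherwise, by the maximality of $w''$, there is $u\in S$ such that $w'_u$ and $w'_{u_0}$ start with different letters. We have $vu^{-1}=(vu_0^{-1})(v_0u_0^{-1})^{-1}(v_0u^{-1})$ in $H$, so~\eqref{eq:girth} gives
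\[
w_{uv}=w_{u_0v}\,(w'_{u_0})^{-1}\,w'_u
\]
in the free group. Nothing cancels between the last two factors. If $w'_{u_0}$ were not a suffix of $w_{u_0v}$, the reduced form of the right-hand side would thus contain an inverse letter. But $w_{uv}$ contains none.
\end{proof}

\medskip\noindent\textbf{A small diagram has many links.}
Let $\Delta:=2^{t^2/5}$, and suppose for a contradiction that $\vec A$ has a diagram with at most $\Delta n$ wires. Discard the nodes that lie on no path from an input to an output. At most $2\Delta n$ nodes remain. For each remaining node $x$, choose a vertex $(z_x,\lev(x))$ as in Claim~\ref{clm:anchor} for the rectangle $S_x\times T_x$. We call it the \emph{anchor} of $x$, and we call $\lev(x)$ the \emph{level} of $x$. For an input $u$ we choose $(u,0)$, and for an output $v$ we choose $(v,5d)$. Then
\begin{equation}\label{eq:sizes}
|S_x|\le3^{\lev(x)}\qquad\text{and}\qquad|T_x|\le3^{5d-\lev(x)}.
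\end{equation}
As routes are unique, the route of every entry in $S_x\times T_x$ visits the anchor of $x$.

Fix a path in the diagram for each $1$-entry. Call a wire \emph{light} if fewer than $D/(8\Delta)$ of these paths use it. Call a vertex of the network \emph{crowded} if it is the anchor of more than $16\Delta$ nodes. An entry is \emph{good} if its path has no light wire and no node with a crowded anchor. At most $nD/8$ paths use a light wire. There are at most $n/8$ crowded vertices, and each lies on $D$ routes. So at least $nD/4$ entries are good.

Consider the path of a good entry. Each of its wires $(x,y)$ has $|S_x||T_y|\ge D/(8\Delta)$. By~\eqref{eq:sizes} this gives $3^{\lev(y)-\lev(x)}\le8\Delta\le3^d$, so the level rises by at most $d$ along each wire. Also, each node $x$ of the path has $|S_x||T_x|\ge D/(8\Delta)$, and hence
\begin{equation}\label{eq:dense}
|S_x|\ge\frac{3^{\lev(x)}}{8\Delta}\qquad\text{and}\qquad|T_x|\ge\frac{3^{5d-\lev(x)}}{8\Delta}.
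\end{equation}
Let the \emph{early node} of the entry be the first node of its path with level at least $d$, and let its \emph{late node} be the first one with level at least $3d$. Their levels lie in $[d,2d)$ and $[3d,4d)$, and the early node reaches the late node. By the pigeonhole principle there are $i$ and $j$ such that at least $nD/(4d^2)$ good entries have an early node of level $i$ and a late node of level $j$. Let $\cX$ and $\cY$ be the sets of early and of late nodes of these entries. For $x\in\cX$ and $y\in\cY$ define the sets of points
\[
Z_x:=\{w'\omega:\ w'\in W_i,\ (w')^{-1}z_x\in S_x\},\qquad
Z_y:=\{(w'')^{-1}\omega:\ w''\in W_{5d-j},\ w''z_y\in T_y\}.
\]
Since $i\ge d$ and $5d-j\ge d$, the bounds~\eqref{eq:equi} and~\eqref{eq:dense} give
\begin{equation}\label{eq:big}
|Z_x|,\ |Z_y|\ \ge\ |\Omega|/(16\Delta).
\end{equation}

A \emph{link} is a triple $(x,y,w)\in\cX\times\cY\times W_{j-i}$ such that $z_y=wz_x$ and every point of $wZ_x$ avoids every point of $Z_y$. Take one of the selected entries, with early node $x$ and late node $y$, and let $w$ be the word of its route between the two anchors. We claim that $(x,y,w)$ is a link. Let $w'$ and $w''$ be as in the definitions of $Z_x$ and $Z_y$, and put $u=(w')^{-1}z_x$ and $v=w''z_y$. By Observation~\ref{obs:nested} we have $\vec A[u,v]=1$, and by uniqueness $w_{uv}=w''ww'$. Thus $w''ww'\omega$ avoids $\omega$, which means that $ww'\omega$ avoids $(w'')^{-1}\omega$. This proves the claim.

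A link arises in this way from at most $|S_x||T_y|\le D/3^{j-i}$ entries. Therefore
\begin{equation}\label{eq:links}
\text{there are at least } n\,3^{j-i}/(4d^2)\text{ links.}
\end{equation}

\medskip\noindent\textbf{There are few links.}
Let $E_c$ be the space of real functions on $\Omega_c$ with sum zero, with the standard inner product. Let $E=E_1\otimes\cdots\otimes E_t$, which has dimension $Q$. The group $\SL_2(\mathbb F_{q_c})$ is $2$-transitive on $\Omega_c$, so its representation on $E_c$ is absolutely irreducible. Hence so is the representation $\sigma$ of the product $\SL_2(\mathbb Z/Q)$ on $E$. For a non-empty set $Z\subseteq\Omega$ with coordinate projections $Z^1,\ldots,Z^t$, define
\[
\phi(Z):=\bigotimes_{c=1}^t\sqrt{|\Omega_c|}\left(\frac{1_{Z^c}}{|Z^c|}-\frac{1_{\Omega_c}}{|\Omega_c|}\right)\in E,
\]
where $1_F$ is the indicator function of $F$. Then $\sigma(w)\phi(Z)=\phi(wZ)$, and
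\[
\langle\phi(Z),\phi(\bar Z)\rangle=\prod_{c=1}^t\left(\frac{|\Omega_c|\,|Z^c\cap\bar Z^c|}{|Z^c|\,|\bar Z^c|}-1\right).
\]
In particular $\|\phi(Z)\|^2\le|\Omega|/|Z|$, and every link $(x,y,w)$ has $\langle\sigma(w)\phi(Z_x),\phi(Z_y)\rangle^2=1$.

For $z\in H$ define the positive semidefinite operators
\[
\Phi(z):=\sum_{x\in\cX:\,z_x=z}\phi(Z_x)\phi(Z_x)^\intercal
\qquad\text{and}\qquad
\Psi(z):=\sum_{y\in\cY:\,z_y=z}\phi(Z_y)\phi(Z_y)^\intercal
\]
on $E$. Each sum has at most $16\Delta$ terms, because the anchors involved are not crowded. By~\eqref{eq:big}, the traces of these operators, and hence also their Frobenius norms, are at most $\tau:=(16\Delta)^2$.

Equip the space of functions from $H$ to operators on $E$ with the inner product $\langle\Phi,\Psi\rangle=\mathbb E_{z\in H}\,\tr(\Phi(z)^\intercal\Psi(z))$. The number $pQ$ is odd and square-free, and $\SL_2(\mathbb Z/pQ)=H\times\SL_2(\mathbb Z/Q)$ acts orthogonally on this space by
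\[
(\rho(g)\Phi)(z):=\sigma(g)\,\Phi(g^{-1}z)\,\sigma(g)^{-1}.
\]
An invariant function is constant because of the first factor. Its value is a multiple of the identity because of the second factor and Schur's lemma. So $\Pi\Phi$ is the constant function with value $(\mathbb E_z\tr\,\Phi(z)/Q)\cdot\mathrm{Id}$, and $\langle\Pi\Phi,\Pi\Psi\rangle\le\tau^2/Q$. On the other hand,
\[
\langle\rho(w)\Phi,\Psi\rangle=\frac1n\sum_{\substack{x\in\cX,\ y\in\cY\\ z_y=wz_x}}\langle\sigma(w)\phi(Z_x),\phi(Z_y)\rangle^2 .
\]
Combining~\eqref{eq:links} with Lemma~\ref{lem:mix}, and using $j-i\ge d$, we obtain
\[
\frac1{4d^2}\le\mathbb E_{w\in W_{j-i}}\langle\rho(w)\Phi,\Psi\rangle\le\frac{\tau^2}{Q}+\lambda^d\tau^2\le2\tau^2\,2^{-t^2}=2^{17-t^2/5}.
\]
Since $d=Ct^2$, this is false for large $t$. Thus every diagram for $\vec A$ has more than $\Delta n$ wires, and $\OR(\vec A)\ge(\Delta-1)n/2$. As $\Delta=n^{\Omega(1)}$, Theorem~\ref{thm:explicit} follows.

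\subsection{Application to $k$-free matrices and single level circuits.}

For completeness we prove the upper bound that Theorem~\ref{thm:main} matches. It is essentially due to Mehlhorn~\cite{Meh79}. We present it with the path-tracing argument of Karchmer and Wigderson~\cite{KW90}.

\begin{lemma}\label{lem:mehlhorn}
If $\vec A$ is $k$-free and $k\ge1$, then $\OR(\vec A)\le2k\cdot\MON(\vec A)$.
\end{lemma}
\begin{proof}
Take a monotone circuit for $\vec A$ of minimum size. For a node $g$, let $S_g$ be the set of all $u$ such that $g$ is $1$ on the unit vector of $u$. Let $T_g$ be the set of all $v$ such that $g$ is $0$ on the complement of column $v$ of $\vec A$. By monotonicity $S_g\times T_g$ is a rectangle of $\vec A$. Call $g$ \emph{small} if $|S_g|\le k$ and \emph{large} otherwise. Large nodes have $|T_g|\le k$.

We build an OR circuit. For each small node $g$, compute the sum $\bigvee_{u\in S_g}\vec x[u]$ directly. If the node that computes an output is small, feed its sum to that output. For each large OR gate $g'$, feed the sums of its small children to all outputs in $T_{g'}$. This takes at most $2k$ gates per original gate. No output receives a wrong variable, because $S_g\subseteq S_{g'}$ for every child $g$ of an OR gate $g'$.

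Now let $\vec A[u,v]=1$. The node $g$ that computes output $v$ has $(u,v)\in S_g\times T_g$, and every gate with this property has a child with this property. Follow such children down to the variable $\vec x[u]$, and let $g$ be the first small node on the way. If $g$ is the starting node, then $v$ receives $\vec x[u]$. Otherwise the preceding gate $g'$ is large. It is an OR gate, as an AND gate would have $S_{g'}\subseteq S_g$. Since $v\in T_{g'}$, again $v$ receives $\vec x[u]$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:single}]
Let $\vec A$ be as in Theorem~\ref{thm:main}, and let $f=\bigvee_{\vec A[u,v]=1}\vec x[u]\wedge\vec y[v]$. Then $f$ has a monotone circuit with at most $\MON(\vec A)+2n$ gates.

Consider a single level circuit for $f$ with $s$ gates, and remove the gates that are identically zero or do not reach the output. Every implicant of $f$ contains a variable of $\vec x$ and a variable of $\vec y$. So the output is a disjunction of AND gates, each of the form $(\bigvee_{u\in S}\vec x[u])\wedge(\bigvee_{v\in T}\vec y[v])$, and the sets $S\times T$ are rectangles that cover all ones of $\vec A$. Take two copies of the part of the circuit below the AND gates, and reverse all wires of the second copy. For each AND gate, add a wire from its $S$-child in the first copy to its $T$-child in the second copy. Use the variables $\vec x[u]$ of the first copy as inputs and the variables $\vec y[v]$ of the second copy as outputs. This is a diagram for $\vec A$ with at most $4s$ wires, so $s\ge\OR(\vec A)/4$.
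\end{proof}

\section{Representative Sets as Circuits: Implementation}\label{sec:imp}

It remains to prove Theorem~\ref{thm:tool}. Let $\ell:=2\lceil\log m\rceil$, so that $r=\ell^t$.

\medskip\noindent\textbf{The factorization.}
We use the standard cover of the inequality matrix. For each $c$, give the elements of $\Omega_c$ distinct binary names of length $\lceil\log m\rceil$. For every bit position and every bit value, take the set of elements whose name has that value in that position. This gives sets $F_{c,1},\ldots,F_{c,\ell}\subseteq\Omega_c$ such that
\begin{equation}\label{eq:sep}
\text{for all distinct $e,e'\in\Omega_c$ there is $i\in[\ell]$ with $e\in F_{c,i}$ and $e'\notin F_{c,i}$.}
\end{equation}
For $f=(f_1,\ldots,f_t)\in[\ell]^t$ define
\[
\vec L[\alpha,f]:=\llbracket\alpha_c\in F_{c,f_c}\text{ for all }c\rrbracket
\qquad\text{and}\qquad
\vec R[f,\beta]:=\llbracket\beta_c\notin F_{c,f_c}\text{ for all }c\rrbracket .
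\]
If $\vec L[\alpha,f]=\vec R[f,\beta]=1$, then $\alpha$ avoids $\beta$. Conversely, if $\alpha$ avoids $\beta$, then~\eqref{eq:sep} provides such an $f$. Hence $\vec M=\vec L\cdot\vec R$.

\medskip\noindent\textbf{Twisting one coordinate.}
Suppose first that $\pi$ is the identity in all coordinates other than $c$. Write $f\langle i\rangle$ for the tuple obtained from $f$ by replacing $f_c$ with $i$. The circuit computes
\begin{equation}\label{eq:twist}
\vec b'[f]:=\bigvee_{e\in\Omega_c:\ \pi_c(e)\in F_{c,f_c}}\ \ \bigwedge_{i\in[\ell]:\ e\in F_{c,i}}\vec b[f\langle i\rangle].
\end{equation}
The inner conjunction is the inversion step of~\cite{Ned25}. It does not depend on $f_c$. So there are at most $mr/\ell$ distinct conjunctions, each with between $1$ and $\ell$ terms. There are $r$ disjunctions, each with at most $m$ terms. Thus~\eqref{eq:twist} takes at most $2mr$ gates.

To prove \textbf{(P1)}, suppose that $(\vec b'\cdot\vec R)[\beta']=1$, and let $\beta=\pi^{-1}(\beta')$. There is an $f$ with $\vec b'[f]=\vec R[f,\beta']=1$. Let $e$ be an element whose term in~\eqref{eq:twist} equals $1$. Since $\pi_c(e)\in F_{c,f_c}$ and $\beta'_c\notin F_{c,f_c}$, we have $e\ne\beta_c$. By~\eqref{eq:sep} there is an $i$ with $e\in F_{c,i}$ and $\beta_c\notin F_{c,i}$. The choice of $e$ gives $\vec b[f\langle i\rangle]=1$. As $\beta$ and $\beta'$ agree outside coordinate $c$, we also have $\vec R[f\langle i\rangle,\beta]=1$. Therefore $(\vec b\cdot\vec R\cdot\vec P_\pi)[\beta']=(\vec b\cdot\vec R)[\beta]=1$.

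To prove \textbf{(P2)}, let $\vec a\cdot\vec L\le\vec b$, and suppose that $(\vec a\cdot\vec P_\pi\cdot\vec L)[f]=1$. There is a point $\alpha$ with $\vec a[\alpha]=1$ and $\vec L[\pi(\alpha),f]=1$. Put $e=\alpha_c$, so that $\pi_c(e)\in F_{c,f_c}$. For every $i$ with $e\in F_{c,i}$ we have $\vec L[\alpha,f\langle i\rangle]=1$, and hence $\vec b[f\langle i\rangle]=1$. So the term of $e$ in~\eqref{eq:twist} equals $1$, and $\vec b'[f]=1$.

\medskip\noindent\textbf{Twisting all coordinates.}
For a general twist we have $\vec P_\pi=\vec P_1\cdots\vec P_t$, where $\vec P_c$ is the matrix of the twist that applies $\pi_c$ in coordinate $c$ and fixes the other coordinates. Let $\vec b_0=\vec b$, and let $\vec b_c$ be the result of applying~\eqref{eq:twist} for coordinate $c$ to $\vec b_{c-1}$. By induction on $c$,
\[
\vec b_c\cdot\vec R\le\vec b\cdot\vec R\cdot\vec P_1\cdots\vec P_c,
\qquad\text{and}\qquad
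\vec a\cdot\vec L\le\vec b\ \text{ implies }\ \vec a\cdot\vec P_1\cdots\vec P_c\cdot\vec L\le\vec b_c .
\]
Hence $\twist_\pi(\vec b):=\vec b_t$ satisfies \textbf{(P1)} and \textbf{(P2)}, and it is computed with at most $2tmr$ gates. This proves Theorem~\ref{thm:tool}.

\end{document}
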